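\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Frechet}{Fr\'echet}
\newcommand{\simp}[1]{\widehat{#1}}

\title{Clustering time series under the \Frechet{} distance: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Driemel, Krivo\v{s}ija and Sohler proved that the $(k,\ell)$-center and $(k,\ell)$-median problems for $n$ univariate time series of complexity at most $m$ can be $(1+\eps)$-approximated in time $O(nm\log m)$, for constant $k$, $\ell$ and $\eps$. We give a short proof of both results. A single search procedure handles the two objectives. Its only geometric ingredient is a straightening lemma, proved by clamping an optimal simplification to an interval. The proof needs no signatures, no preliminary constant-factor approximation and no general clustering framework.

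Keywords: time series, clustering, \Frechet{} distance, curve simplification, approximation algorithms.
\end{abstract}

\section{Introduction}

Two recordings of the same process often have the same shape although they were sampled at different times. The \Frechet{} distance compares such time series by traversing both at freely varying speeds. To summarize a large collection of them, one looks for $k$ representative curves, and limits each to $\ell$ vertices so that it does not reproduce the noise in the data. Minimizing the largest distance from an input to its nearest representative is the $(k,\ell)$-center problem. Minimizing the sum of these distances is the $(k,\ell)$-median problem. Driemel, Krivo\v{s}ija and Sohler~\cite{DKS} introduced both problems and gave near-linear time approximation schemes for them.

\paragraph{Our results}
We reprove the two main theorems of~\cite{DKS}, Theorems~4.2 and~5.8 there. For constant $k$, $\ell$ and $\eps$, we compute in time $O(nm\log m)$ a $(1+\eps)$-approximation whose centers have at most $\ell$ vertices. The algorithm is deterministic for the center objective (Theorem~\ref{thm:center}). For the median objective it succeeds with any desired constant probability (Theorem~\ref{thm:median}). The proof consists of four lemmas, in Sections~\ref{sec:simp}--\ref{sec:compute}. The only outside result it uses is the algorithm of Alt and Godau~\cite{AG} for computing the distance.

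We have not optimized the hidden factor, which is $(2k\ell/\eps)^{O(k^2\ell^2)}$. For the center objective this is larger than the factor implicit in~\cite{DKS}.

\paragraph{Challenge and ideas}
A center may contain small zigzags at arbitrary heights, so the centers near a given curve cannot be covered by a bounded number of small balls. The original proof overcomes this with a vertex removal theorem \cite[Theorem~3.7]{DKS}: any single vertex of a center may be deleted if it is far from the \emph{signature} vertices of the input. This is proved by a long case analysis.

For clustering it is enough to delete a whole block of vertices, and this is much easier. Suppose that a center passes through a wide band of values in which the optimal simplification of an input curve has no vertex. Then the simplification crosses the band monotonically, and it shows us how to match the input to a straight crossing (Lemma~\ref{lem:straighten}).

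The algorithm maintains a small set of allowed vertex values. It finds an input curve that is served badly and adds a grid around the vertices of its simplification. The curve's current distance supplies the scale of the grid. Each such step discovers a new cluster or locates a new vertex of the optimal solution, so $k(\ell+1)$ steps suffice (Lemma~\ref{lem:progress}). The two objectives differ only in how the badly served curve is picked.

\paragraph{Related work}
The simplest earlier proof that we know is that of Blank and Driemel~\cite{BD}. Building on Bringmann et al.~\cite{BDNP}, they characterize the one-dimensional \Frechet{} distance by coupled visiting orders of signature vertices, and they deduce the vertex removal theorem from this. The rest of the argument of~\cite{DKS} is still required: the hierarchy of signatures, constant-factor approximations, a binary search for the center objective, and for the median objective a sampling property together with the framework of Ackermann et al.~\cite{ABS}. Our proof uses none of these. Since the vertex removal theorem is of interest in itself, Appendix~\ref{sec:remove} gives a direct one-page proof of it. Nothing else depends on the appendix.

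For curves in $\R^d$, Buchin, Driemel and Rohde~\cite{BDR} use shortcuts to approximate the median objective with centers that may have more than $\ell$ vertices. Cheng and Huang~\cite{CH} achieve $\ell$ vertices, in time that is not near-linear in $m$. Recent schemes for the discrete \Frechet{} distance appear in~\cite{DHPSY}.

Several of our ideas are borrowed. Placing grids around important input vertices and discarding the other center vertices is the plan of~\cite{DKS}. Alternating between guessing a solution and adding a farthest point goes back to B\u{a}doiu, Har-Peled and Indyk~\cite{BHI}. Sampling according to the current cost was used for approximation schemes by Jaiswal, Kumar and Sen~\cite{JKS}. Abbasi et al.~\cite{Abbasi} treat many objectives at once by sampling witnesses and bounding how often they can occur, and our search follows that pattern. The simplification in Section~\ref{sec:compute} is the truncated smoothing of van der Horst et al.~\cite{HKOS,HO}. Our contribution is the straightening argument and the way it bounds the length of the search.

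\section{Preliminaries}

A time series, or \emph{curve}, $\tau=w_1,\dots,w_m$ is the function $[0,1]\to\R$ that interpolates the \emph{vertices} $w_i$ linearly at increasing times. A curve with one vertex is constant. Vertices may repeat, and we assume no general position. We write $\Delta_m$ for the set of curves with at most $m$ vertices, and $\tau[s,t]$ for the restriction of $\tau$ to $[s,t]$. For a finite set $V\subset\R$, we regard $V^\ell$ as the set of curves in $\Delta_\ell$ with all vertices in $V$, padding shorter ones by repeating a vertex.

The \emph{\Frechet{} distance} is
\[
 d_F(\tau,\pi)=\inf_f\,\max_{t\in[0,1]}|\tau(f(t))-\pi(t)|,
\]
where $f$ ranges over the increasing homeomorphisms of $[0,1]$. It is a pseudometric, and we identify curves at distance zero. We use two facts from~\cite{AG}. First, $d_F(\tau,\pi)\le\delta$ if and only if both curves can be traversed continuously from start to end, with pauses allowed but without going back, so that the two positions always differ by at most $\delta$. Second, for $\tau\in\Delta_m$ and $\pi\in\Delta_\ell$ the distance can be computed in time $O(m\ell\log(m\ell))$. We work in the real RAM model and assume $m\ge2$ and $0<\eps\le1$. The following is immediate from the definition.

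\begin{observation}\label{obs:move}
If every vertex of a curve is moved by at most $h$, the new curve is within \Frechet{} distance $h$ of the old one.
\end{observation}

\subsection{Problem statement}

The input is a set $P\subseteq\Delta_m$ of $n$ curves. A \emph{solution} is a $k$-tuple $C$ of curves from $\Delta_\ell$. Put $d_F(\tau,C)=\min_{c\in C}d_F(\tau,c)$. The $(k,\ell)$-center and $(k,\ell)$-median problems ask to minimize, respectively,
\[
 \cost_\infty(C)=\max_{\tau\in P}d_F(\tau,C)
 \qquad\text{and}\qquad
 \cost_1(C)=\sum_{\tau\in P}d_F(\tau,C).
\]
We write $\opt$ for the minimum of the objective under discussion. It is attained, because the cost is continuous in the $k\ell$ vertices and these can be confined to the range of the input. A solution is \emph{good} if its cost is at most $(1+\eps)\opt$.

\section{On simplifications of time series}\label{sec:simp}

\begin{definition}\label{def:simp}
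For each curve $\tau$, fix a curve $\simp\tau\in\Delta_\ell$ with $d_F(\tau,\simp\tau)\le d_F(\tau,c)$ for all $c\in\Delta_\ell$. We call $\simp\tau$ the \emph{simplification} of $\tau$, and its vertices the \emph{landmarks} of $\tau$.
\end{definition}

Lemma~\ref{lem:compute} computes $\simp\tau$ in time $O(m\log m)$. The next lemma says that a center needs vertices only near landmarks.

\begin{lemma}[Straightening]\label{lem:straighten}
Let $c\in\Delta_\ell$ and $r\ge0$, and let $Q$ be a nonempty finite set of curves within distance $r$ of $c$. By deleting vertices of $c$ one can obtain a curve $c'$ such that
\begin{enumerate}
\item[(i)] $d_F(\tau,c')\le d_F(\tau,c)$ for all $\tau\in Q$, and
\item[(ii)] every vertex of $c'$ is within $6r$ of a landmark of a curve in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a vertex $c(x)$ is farther than $6r$ from all these landmarks. We delete it, possibly with other vertices, so that (i) holds. Repeating this step proves the lemma.

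Translate the values so that $c(x)=0$. Choose $h>4r$ such that all the landmarks have absolute value greater than $h+2r$. Let $[s,t]$ be the maximal interval containing $x$ on which $|c|\le h$. Obtain $c'$ by deleting the vertices of $c$ whose times lie in $[s,t]$.

Fix $\tau\in Q$. Take $\delta>d_F(\tau,c)$ so close to $d_F(\tau,c)$ that $h>4\delta$ and the landmarks have absolute value greater than $h+2\delta$. Since $d_F(\tau,\simp\tau)\le d_F(\tau,c)$, we can reparametrize $\tau$, and then $\simp\tau$, so that at all times
\[
 |c-\tau|\le\delta\qquad\text{and}\qquad|\simp\tau-\tau|\le\delta .
\]
On $[s,t]$ we have $|\simp\tau|\le h+2\delta$, so $\simp\tau$ meets none of its vertices there. Hence $\simp\tau$ is monotone on $[s,t]$, and $0<s<t<1$. By maximality, $|c(s)|=|c(t)|=h$. As $h>4\delta$, the values $\simp\tau(s)$ and $\simp\tau(t)$ lie outside $[-2\delta,2\delta]$ and have the signs of $c(s)$ and $c(t)$, while $\simp\tau(x)$ lies inside this interval. Monotonicity forces the two signs to differ. By symmetry, assume that $c(s)=-h$ and $c(t)=h$, so that $\simp\tau$ increases on $[s,t]$.

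Again by maximality, the last vertex of $c$ before time $s$ is below $-h$, and the first one after time $t$ is above $h$. Thus $c'$ is the curve $c$ with $c[s,t]$ replaced by a monotone climb from $-h$ to $h$. To match this climb to $\tau[s,t]$, clamp the simplification:
\[
 g=\max\bigl(-h,\min(h,\simp\tau)\bigr)\qquad\text{on }[s,t].
\]
The function $g$ is nondecreasing. At each time it lies between $\simp\tau$ and $c$, hence within $\delta$ of $\tau$. Now climb from $c(s)$ to $g(s)$ while $\tau$ waits at time $s$, follow $g$ while $\tau$ moves, and climb from $g(t)$ to $c(t)$ while $\tau$ waits at time $t$. The distance never exceeds $\delta$. Outside $[s,t]$ we keep the old matching. So $d_F(\tau,c')\le\delta$, and letting $\delta$ decrease to $d_F(\tau,c)$ gives (i).
\end{proof}

\section{$(k,\ell)$-center}\label{sec:center}

Both problems are solved by Algorithm~\ref{alg:search}. It depends on a rule for picking an input curve and on a parameter $\eta\in(0,1]$, where $1/\eta$ is an integer. Put $T=k(\ell+1)$, and define the grid of $\tau$ at scale $\rho$ by
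\[
 G(\tau,\rho)=\bigl\{\,v+z\eta\rho/4 \;:\; v\text{ a landmark of }\tau,\ z\in\mathbb Z,\ |z|\le 24/\eta^2\,\bigr\}.
\]
We compute all simplifications, call \textsc{Search}$(\{0\},0)$, and return the cheapest solution recorded.

\begin{algorithm}[h]
\caption{\textsc{Search}$(V,i)$}\label{alg:search}
\ForEach{solution $C\in(V^\ell)^k$}{
 compute $d_F(\tau,C)$ for all $\tau\in P$, and record $C$ with its cost\;
 \If{$i<T$ and the cost of $C$ is positive}{
  pick a curve $\tau\in P$\;
  \textsc{Search}$\bigl(V\cup G(\tau,d_F(\tau,C)),\,i+1\bigr)$\;
 }
}
\end{algorithm}

Every set $V$ has at most $N=1+T\ell(48/\eta^2+1)$ elements, so at most $(T+1)N^{k\ell(T+1)}$ solutions are recorded. Each takes $kn$ distance computations. For constant $k$, $\ell$ and $\eta$, the running time is therefore $O(nm\log m)$.

For the analysis, fix reference curves $c_1,\dots,c_k\in\Delta_\ell$ and radii $r_1,\dots,r_k\ge0$. The algorithm does not know them.

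\begin{definition}
A curve $\tau\in P$ is a \emph{witness} against a solution $C$ if, for some $j$,
\[
 d_F(\tau,c_j)\le r_j\qquad\text{and}\qquad d_F(\tau,C)>d_F(\tau,c_j)+\eta r_j .
\]
\end{definition}

\begin{lemma}[Progress]\label{lem:progress}
To every finite nonempty $V\subset\R$ one can assign a score $\phi(V)\in\{0,\dots,T\}$ and a solution $C_V\in(V^\ell)^k$ such that every witness $\tau$ against $C_V$ satisfies
\[
 \phi\bigl(V\cup G(\tau,d_F(\tau,C_V))\bigr)>\phi(V).
\]
\end{lemma}

\begin{proof}
Let $B_j=\{\tau\in P: d_F(\tau,c_j)\le r_j\}$. Call $j$ \emph{seen} if $V$ contains all landmarks of some curve in $B_j$. Call a vertex of $c_j$ \emph{located} if it is within $\eta r_j$ of a point of $V$. Let $\phi(V)$ be the number of seen indices plus the number of located vertices. Enlarging $V$ preserves both properties.

We choose the $j$th curve $\tilde c_j$ of $C_V$ as follows. If $j$ is not seen, take any curve in $V^\ell$. If $j$ is seen, let $Q_j$ be the set of curves in $B_j$ that have no landmark within $6r_j$ of an unlocated vertex of $c_j$. If $Q_j$ is empty, let $\tilde c_j$ be the simplification of a curve in $B_j$ whose landmarks lie in $V$. Otherwise apply Lemma~\ref{lem:straighten} to $c_j$, $r_j$ and $Q_j$. Only located vertices survive, and we obtain $\tilde c_j$ by moving each of them to a nearest point of $V$. For every seen $j$ we then have
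\begin{align}
 d_F(\tau,\tilde c_j)&\le d_F(\tau,c_j)+\eta r_j &&\text{for }\tau\in Q_j,\label{eq:fine}\\
 d_F(\tau,\tilde c_j)&\le 4r_j &&\text{for }\tau\in B_j.\label{eq:coarse}
\end{align}
The first bound follows from Lemma~\ref{lem:straighten}(i) and Observation~\ref{obs:move}. The second holds because, in both cases, $\tilde c_j$ is within $2r_j$ of some curve of $B_j$, and $B_j$ has diameter at most $2r_j$.

Let $\tau$ be a witness against $C_V$ with index $j$, and put $\rho=d_F(\tau,C_V)\le d_F(\tau,\tilde c_j)$. If $j$ is not seen, then adding $G(\tau,\rho)$ makes it seen. Suppose that $j$ is seen. By~\eqref{eq:fine} we have $\tau\notin Q_j$, so an unlocated vertex $w$ of $c_j$ lies within $6r_j$ of a landmark $v$ of $\tau$. By~\eqref{eq:coarse} and the definition of a witness, $\eta r_j<\rho\le4r_j$. The grid around $v$ therefore has step $\eta\rho/4\le\eta r_j$ and extends to distance $6\rho/\eta>6r_j$ on both sides. So $w$ becomes located.
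\end{proof}

The algorithm tries every solution, so its recursion tree contains a path that follows $C_V$ in each call \textsc{Search}$(V,i)$. We call this the \emph{guided path} and denote its solutions by $C_0,\dots,C_T$. (It ends earlier only at a solution of cost zero, which is good.) The score can increase at most $T$ times, so Lemma~\ref{lem:progress} gives the following.

\begin{observation}\label{obs:path}
If the curve picked for $C_i$ is a witness against $C_i$ for every $i<T$, then there is no witness against $C_T$.
\end{observation}

\begin{theorem}\label{thm:center}
Let $k$, $\ell$ and $\eps$ be constants. Given $n$ curves in $\Delta_m$, a $(1+\eps)$-approximate solution to the $(k,\ell)$-center problem can be computed deterministically in time $O(nm\log m)$.
\end{theorem}

\begin{proof}
Run the algorithm with $\eta=1/\lceil1/\eps\rceil$, always picking a curve farthest from $C$. Let $c_1,\dots,c_k$ be an optimal solution and let $r_j=\opt$ for all $j$. If $C$ is not good, then a curve farthest from $C$ is a witness against it. By Observation~\ref{obs:path}, the guided path contains a good solution.
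\end{proof}

\section{$(k,\ell)$-median}\label{sec:median}

We now pick $\tau$ at random, with probability $d_F(\tau,C)/\cost_1(C)$, and set
\[
 \gamma=1/\lceil4(k+2)/\eps\rceil,\qquad \eta=\gamma^2 .
\]
Let $c_1,\dots,c_k$ be an optimal solution, and partition $P$ into clusters $P_1,\dots,P_k$ by nearest center. Put $r_j=\opt/(\gamma|P_j|)$, or $r_j=0$ if $P_j$ is empty.

\begin{lemma}[Sampling]\label{lem:sample}
If $C$ is not good, then the picked curve is a witness against $C$ with probability at least $\eps/4$.
\end{lemma}

\begin{proof}
Let $\Phi=\cost_1(C)$. Define the \emph{excess} of $\tau\in P_j$ as $d_F(\tau,C)-d_F(\tau,c_j)$. The total excess is $\Phi-\opt\ge\eps\Phi/2$. The curves in $P_j$ that are not witnesses are of two kinds.

Those with $d_F(\tau,c_j)\le r_j$ have excess at most $\eta r_j$ each. Together they contribute at most $|P_j|\eta r_j\le\gamma\opt$.

Those with $d_F(\tau,c_j)>r_j$ number at most $\gamma|P_j|$, by Markov's inequality. By the triangle inequality each has excess at most $d_F(c_j,C)$, so together they contribute at most
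\[
 \gamma\,|P_j|\,d_F(c_j,C)\le\gamma\sum_{\tau\in P_j}\bigl(d_F(\tau,c_j)+d_F(\tau,C)\bigr).
\]

Summing over $j$, the non-witnesses have total excess at most
\[
 k\gamma\opt+\gamma(\opt+\Phi)\le(k+2)\gamma\Phi\le\eps\Phi/4 .
\]
The witnesses therefore have total excess at least $\eps\Phi/4$, and the sum of their distances to $C$ is at least as large.
\end{proof}

\begin{theorem}\label{thm:median}
Let $k$, $\ell$, $\eps$ and $\lambda\in(0,1)$ be constants. Given $n$ curves in $\Delta_m$, one can compute in time $O(nm\log m)$ a solution to the $(k,\ell)$-median problem that is $(1+\eps)$-approximate with probability at least $1-\lambda$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sample} to the successive picks on the guided path, conditioning on the earlier ones. With probability at least $(\eps/4)^T$, every pick made before a good solution appears is a witness. In this event a good solution does appear. Otherwise there would be no witness against $C_T$ by Observation~\ref{obs:path}, contrary to Lemma~\ref{lem:sample}. Run the algorithm $\lceil(4/\eps)^T\ln(1/\lambda)\rceil$ times independently and return the cheapest solution.
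\end{proof}

\section{On computing simplifications}\label{sec:compute}

It remains to compute the landmarks. The construction is known~\cite{HKOS,HO}, and we include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:compute}
For $\tau\in\Delta_m$, a simplification as in Definition~\ref{def:simp} can be computed in time $O(m\log m)$.
\end{lemma}

\begin{proof}
Delete redundant vertices, so that the others, including the two ends, alternate between peaks and valleys. If at most $\ell$ remain, we are done. Otherwise let $h$ grow from $0$, placing a peak of original value $v$ at $v-h$ and a valley at $v+h$. An edge between original values $v$ and $v'$ shrinks to a point at $h=|v-v'|/2$. When this happens, delete its outer vertex if it is the first or last edge, and delete both its vertices otherwise. Handle ties one at a time. A deletion does not change the current curve, and peaks and valleys still alternate.

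Stop as soon as at most $\ell$ vertices remain, say at $h=h^*$, and let $\simp\tau$ be the current curve. With a linked list of vertices and a heap of edges, this takes time $O(m\log m)$. Observation~\ref{obs:move} and the triangle inequality give $d_F(\tau,\simp\tau)\le h^*$.

Just before the last deletion, more than $\ell$ vertices remain. Their original values form a subsequence of $\tau$ that alternately rises and falls, in at least $\ell$ steps of size at least $2h^*$ each. A curve at distance less than $h^*$ from $\tau$ must also rise and fall alternately in at least $\ell$ steps. It then has at least $\ell$ edges, so it is not in $\Delta_\ell$.
\end{proof}

\appendix
\section{On removing a single vertex}\label{sec:remove}

This appendix is not used above. It proves the vertex removal theorem of~\cite{DKS}, with the endpoint radius $4\delta$ improved to $3\delta$ as in~\cite{BD}. The window that we rematch is essentially the one in~\cite{DKS}. The case analysis there is replaced by the following variant of \cite[Lemma~37]{BDNP}.

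\begin{lemma}\label{lem:lockstep}
Let $b\le M\le b+2\delta$, and let $\pi$ run from $b$ to $M$ inside $[b,M]$. Suppose that $\tau$ stays in $[b-\delta,M+\delta]$, never falls by more than $2\delta$, and has $\tau(0)\le b+\delta$ and $\tau(1)\ge M-\delta$. Then $d_F(\tau,\pi)\le\delta$.
\end{lemma}

\begin{proof}
Put $\mu=\min\tau+\delta$. If $\mu\ge M$, traverse all of $\pi$ and then all of $\tau$. Otherwise let $h$ grow from $\mu$ to $M$, keeping $\pi$ at its first visit to $h$ and $\tau$ at its last visit to $h-\delta$. Both positions move forward, with finitely many jumps. A piece of $\pi$ that is jumped over lies in $[h-2\delta,h]$, and we traverse it while $\tau$ waits at $h-\delta$. A piece of $\tau$ that is jumped over lies in $[h-\delta,h+\delta]$, and we traverse it while $\pi$ waits at $h$. To reach the initial pair of positions, and to finish from the final pair, move first $\pi$ and then $\tau$. The distance never exceeds $\delta$.
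\end{proof}

A \emph{$\delta$-signature} of $\tau$, in the formulation of~\cite{BD}, consists of values $v_j=\tau(s_j)$ at times $0=s_1<\dots<s_L=1$ with the following properties.
\begin{enumerate}
\item[(S1)] On $[s_j,s_{j+1}]$, the curve $\tau$ never moves by more than $2\delta$ against the direction from $v_j$ to $v_{j+1}$.
\item[(S2)] If $L>2$, these directions alternate. Moreover $|v_{j+1}-v_j|$ exceeds $\delta$ for $j\in\{1,L-1\}$ and exceeds $2\delta$ for all other $j$.
\item[(S3)] On $[s_j,s_{j+1}]$, the curve $\tau$ stays between $v_j$ and $v_{j+1}$, except that it may be anywhere within $\delta$ of $v_1$ if $j=1$, and anywhere within $\delta$ of $v_L$ if $j=L-1$.
\end{enumerate}

\begin{theorem}
Let $d_F(\tau,\pi)\le\delta$, and let $v_1,\dots,v_L$ be a $\delta$-signature of $\tau$. Let $u$ be a vertex of $\pi$ that is farther than $\delta$ from every $v_j$ and farther than $3\delta$ from $v_1$ and $v_L$. Then the curve $\pi'$ obtained by deleting $u$ satisfies $d_F(\tau,\pi')\le\delta$.
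\end{theorem}

\begin{proof}
Parametrize the curves, allowing pauses, so that $|\tau-\pi|\le\delta$ at all times. Let $u=\pi(p)$ with $p\in[s_j,s_{j+1}]$. The vertex $u$ is not an end of $\pi$, and there is nothing to prove if it lies between its neighbors. After negating values and reversing time if necessary, $u$ is a strict local minimum and $v_j\le v_{j+1}$. Deleting $u$ cuts out a dip $\pi[p^-,p^+]$, which falls from some level $a$ to $u$ and rises back to $a$. By (S3) we have $\tau(p)\in[v_j,v_{j+1}]$, and hence $v_j+\delta<u<v_{j+1}-\delta$. In particular $\pi(s_j)<u$, so $s_j<p^-$.

\emph{A stretch without large falls.} Let $v^*=\tau(s^*)$ be the maximum of $\tau[s_j,s_{j+1}]$, taking $s^*=s_{j+1}$ if $j+1<L$. Let $e$ be maximal such that $\pi\ge v^*-\delta$ on $[s^*,e]$. Then $\tau\ge v^*-2\delta$ on $[s^*,e]$, so (S2) gives $e\le s_{j+2}$ if $j+1<L$. By (S1)--(S3), on $[s_j,e]$ the curve $\tau$ is at most $v^*$ and never falls by more than $2\delta$. Also $p\le s^*$: if $j+1=L$, this follows from (S1) and $\tau(p)\le u+\delta<v_L-2\delta$. Since $\pi$ rises on $[p,p^+]$, we get $p^+\le e$.

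\emph{The window.} Put $b=\min\tau[p^-,p^+]+\delta$, so that $u\le b\le u+2\delta$. If $b\ge a$, then $\pi'$ can wait at level $a$ while $\tau[p^-,p^+]$ is traversed, and we are done. Otherwise let $x$ be the last time in $[s_j,p^-]$ with $\pi(x)=b$, and let $M=\pi(x')$ be the maximum of $\pi[x,p^-]$. The bound on falls gives $M\le\tau(x')+\delta\le b+2\delta$. Let $q$ be the first time in $[p^+,e]$ with $\pi(q)\in\{b,M\}$, or $q=e$ if there is none. On $[x,q]$, the curve $\pi$ stays in $[b,M]$ outside the dip, and $\tau$ stays in $[b-\delta,M+\delta]$.

\emph{The new matching.} Every point of $Z=[M-\delta,b+\delta]$ is within $\delta$ of all of $[b,M]$. Let $y$ be the last time in $[x,q]$ with $\tau(y)\in Z$. It exists because $\tau(x)\le b+\delta$ and $\tau(x')\ge M-\delta$. Match $\tau[x,y]$ to $\pi[x,x']$ by Lemma~\ref{lem:lockstep}. Then traverse $\pi[x',p^-]$ and $\pi[p^+,q]$ while $\tau$ waits at time $y$. It remains to show that $\tau$ is within $\delta$ of $\pi(q)$ on $(y,q]$. On this interval $\tau$ lies entirely above $Z$ or entirely below $Z$.

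If it lies above, then $\tau\ge\pi(q)-\delta$ and $\pi(q)\ne b$. So either $\pi(q)=M$ and $\tau\le M+\delta$, or $q=e$ and $\tau\le v^*\le\pi(e)+\delta$.

If it lies below, then $\tau\le\pi(q)+\delta$ and $\pi(q)\ne M$. If $\pi(q)=b$, we are done because $\tau\ge b-\delta$. Otherwise $q=e$. Since $v^*\ge\tau(x')\ge M-\delta$, we have $s^*\le y$, and so $\tau\ge v^*-2\delta$ on $(y,e]$. This bound equals $\pi(e)-\delta$ unless $e=1$. But $e=1$ would give $v_L\ge v^*-2\delta>u-\delta$, hence $v_L>u+3\delta\ge M-\delta$, and $\tau(1)=v_L$ would not be below $Z$.
\end{proof}

\end{document}
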